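\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{An asymptotic solution of the Lin--Ning--Wu problem on\\
positive square energy for non-bipartite forbidden graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges. Let $s^+(G)$ and $s^-(G)$ be the sums of
the squares of its positive and of its negative adjacency eigenvalues, so that
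$s^+(G)+s^-(G)=2m$. By the recently proved Bollob\'as--Nikiforov inequality,
the two largest eigenvalues of a $K_{r+1}$-free graph contribute at most
$2(1-1/r)m$ to $s^+(G)$. In 2021, Lin, Ning and Wu asked how large the whole
of $s^+(G)$ can be when $G$ is $H$-free, and singled out the case $H=K_{r+1}$.
We show that the maximum is $(2-o(1))m$ for every non-bipartite graph $H$.
More precisely, for every $g$ and all large $m$, there is a graph with $m$
edges and no odd cycle of length at most $g$ for which
$s^+(G)\ge 2m-me^{-c_g\sqrt{\log m}}$. The same is true for $s^-$.
We also determine the best upper bound on $s^\pm(G)/2m$ that follows from a
homomorphism of $G$ to a given graph. It is the value of the Motzkin--Straus
program over the completely positive semidefinite cone, and forbidding short
odd cycles does not lower it.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $A(G)$, $e(G)$,
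$\omega(G)$ and $\chi(G)$ for the adjacency matrix, size, clique number and
chromatic number of $G$, and $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ for its
eigenvalues. The notation $G\to T$ means that there is a homomorphism from $G$
to $T$. Let $\Og_g$ be the class of graphs with no odd cycle of length at most
$g$. A closed walk of odd length contains an odd cycle, so $G\to T$ and
$T\in\Og_g$ imply $G\in\Og_g$.

For matrices, $\langle X,Y\rangle=\tr(X^*Y)$ and $\|X\|^2=\langle X,X\rangle$.
The symbols $\circ$ and $\otimes$ stand for the Hadamard and Kronecker
products, and $J$ is the all-ones matrix. A Hermitian matrix $M$ has a unique
decomposition $M=M^+-M^-$ with $M^\pm\succeq0$ and $M^+M^-=0$. For $M\ne0$, put
\[
s^\pm(M)=\|M^\pm\|^2,\qquad \beta^\pm(M)=\frac{\|M^\pm\|}{\|M\|}.
\]
We abbreviate $s^\pm(A(G))$ and $\beta^\pm(A(G))$ to $s^\pm(G)$ and
$\beta^\pm(G)$. The numbers $s^+(G)$ and $s^-(G)$ are the \emph{square energies}
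of $G$. Their sum is $2e(G)$, and $\beta^\pm(G)^2=s^\pm(G)/2e(G)$.
If $B=(b_{uv})$ is real symmetric with zero diagonal, then $\Gamma(B)$ is the
graph whose edges are the pairs $uv$ with $b_{uv}\ne0$.

Forbidding a clique limits the share of $2e(G)$ that the largest eigenvalues
can take. In 2002, Nikiforov~\cite{Nik} proved that
$\lambda_1^2(G)\le2(1-1/\omega(G))e(G)$. In 2007, Bollob\'as and
Nikiforov~\cite{BN} conjectured that
\begin{equation}\label{eq:BN}
\lambda_1^2(G)+\lambda_2^2(G)\le2\Bigl(1-\frac1{\omega(G)}\Bigr)e(G)
\end{equation}
unless $G$ is complete. The triangle-free case is due to Lin, Ning and
Wu~\cite{LNW}, and the general case to Coutinho, Liu, Spier, Tang and
Zhang~\cite{CLSTZ}. Zhang and Yuan~\cite{ZY} have since found all extremal
graphs, both for \eqref{eq:BN} and for its edge-localized form.

For the sum over all positive eigenvalues, the known bounds of this shape
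involve coloring parameters. Ando and Lin~\cite{AL} obtained one in terms of
the chromatic number, and Guo and Spiro~\cite{GS} one in terms of the
fractional chromatic number. Coutinho, Spier and Zhang~\cite{CSZ} strengthened
both by using the vector chromatic number $\chi_{\rm vec}(G)\le\chi(G)$.

\begin{theorem}[\cite{CSZ}]\label{thm:CSZ}
Every graph $G$ with at least one edge satisfies
\[
\max\{s^+(G),s^-(G)\}\le2\Bigl(1-\frac1{\chi_{\rm vec}(G)}\Bigr)e(G).
\]
\end{theorem}

These parameters are unbounded on triangle-free graphs. What a forbidden
subgraph alone can achieve is the subject of the following problem of Lin,
Ning and Wu, who drew particular attention to the case $H=K_{r+1}$.

\begin{problem}[{\cite[Problem 4.3]{LNW}}]\label{prob}
Given a graph $H$, bound $s^+(G)$ from above in terms of $H$ and $m$, where
$G$ is an $H$-free graph with $m$ edges.
\end{problem}

When the order $n$ is prescribed instead of the size, forbidding a clique has
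its usual effect: Liu, Tang and Zhang~\cite{LTZ} proved that
$\sqrt{s^+(G)}\le(1-1/\omega(G))n$, and a vertex-localized version appears
in~\cite{JKPR}. For Problem~\ref{prob}, it is known that $s^+(G)$ may exceed
the right-hand side of \eqref{eq:BN}, with $C_7$ as an example~\cite{ELW}.
Complete graphs and the collinearity graphs of certain generalized quadrangles
show that $s^+/s^-$ and $s^-/s^+$ are unbounded in general (see~\cite{EL}),
but those graphs contain large cliques. To our knowledge, the literature does
not decide whether $s^+(G)\le(2-c)e(G)$ holds for all triangle-free graphs and
some $c>0$.

We show that no such bound holds, and that the answer to Problem~\ref{prob} is
$(2-o(1))m$ for every non-bipartite $H$; see Theorem~\ref{thm:main} and
Corollary~\ref{cor:H}. This comes from a transfer principle,
Theorem~\ref{thm:transfer}, by which graphs without short odd cycles can
imitate the square energies of any real symmetric matrix with zero diagonal.
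The principle also gives the optimal form of Theorem~\ref{thm:CSZ}; see
Theorem~\ref{thm:hom}. We do not treat bipartite $H$, and we do not determine
the exact order of the error term.

Our starting point is the method of Zhang and Yuan~\cite{ZY}, which builds
on~\cite{CLSTZ,CSZ}. They represent the top of the spectrum by the Gram matrix
$P$ of vectors in the plane, and measure how much of $\|P\|^2$ lies on the
edges. Complete positivity bounds this amount once the negative entries of $P$
are disregarded, and equality forces $P$ to take prescribed values on the
edges. We use this correspondence in the opposite direction. We keep the
negative inner products of planar vectors, and use them to move almost all of
the mass of a Gram matrix onto a graph without short odd cycles. We then
remove the signs and weights, at the price of a much larger rank.

\section{The extremal square energies}

We begin with some standard facts about the cone of positive semidefinite
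matrices.

\begin{lemma}\label{lem:basic}
Let $L$ and $M$ be nonzero Hermitian matrices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X\succeq0$, then $\langle M,X\rangle\le\|M^+\|\,\|X\|$.
\item If $\|L-M\|\le\eps\|M\|$, then $|\beta^\pm(L)-\beta^\pm(M)|\le2\eps$.
\item $\beta^-(L\otimes M)^2\le\beta^-(L)^2+\beta^-(M)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\langle M^-,X\rangle\ge0$ and the Cauchy--Schwarz
inequality. For $X\succeq0$ we also have
$\|M^-\|^2\le\langle X-M,M^-\rangle\le\|X-M\|\,\|M^-\|$, with equality at
$X=M^+$. Thus $\|M^-\|$ is the distance from $M$ to the positive semidefinite
cone, and both $\|M^-\|$ and $\|M^+\|=\|(-M)^-\|$ are $1$-Lipschitz functions
of $M$. The matrices $L/\|L\|$ and $M/\|M\|$ are at distance at most $2\eps$,
which gives (ii). Part (iii) follows from
$s^-(L\otimes M)=s^+(L)s^-(M)+s^-(L)s^+(M)$.
\end{proof}

The next lemma is the correspondence between eigenvalues and Gram matrices
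mentioned above. Its first part is the Cauchy--Schwarz step
of~\cite{AL,CSZ,ZY}.

\begin{lemma}\label{lem:gram}
Let $G$ be a graph with at least one edge and let $A=A(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X=A^\pm$, then $\|A\circ X\|\ge\beta^\pm(G)\|X\|$.
\item If $X\succeq0$ is real and $A\circ X\ne0$, then
$\beta^+(A\circ X)\ge\|A\circ X\|/\|X\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have $\|X\|^2=|\langle A,X\rangle|=|\langle A,A\circ X\rangle|
\le\|A\|\,\|A\circ X\|$. For (ii), apply Lemma~\ref{lem:basic}(i) to
$M=A\circ X$, noting that $\langle M,X\rangle=\|M\|^2$.
\end{proof}

Both of our constructions replace the entries of a matrix by blocks.
Let $B=(b_{uv})$ be a real symmetric matrix indexed by a finite set $V$.
Let $L$ be a real symmetric matrix indexed by $V\times\Omega$, where $\Omega$
is finite, and let $L_{uv}$ be its $\Omega\times\Omega$ blocks. We call $L$ an
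\emph{$\eps$-lift} of $B$ if there are an integer $d\ge1$ and complex
$|\Omega|\times d$ matrices $Z_u$ with $Z_u^*Z_u=I_d$ such that
\begin{equation}\label{eq:lift}
\|L_{uv}-b_{uv}Z_uZ_v^*\|\le\eps\,|b_{uv}|\sqrt d
\qquad\text{for all }u,v\in V.
\end{equation}
Here $\|Z_uZ_v^*\|=\sqrt d$. Every real symmetric matrix is a $0$-lift of
itself, with $|\Omega|=1$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $L$ be an $\eps$-lift of $B\ne0$, where $\eps<1$. Then $L\ne0$ and
$|\beta^\pm(L)-\beta^\pm(B)|\le2\eps$. If $B$ has zero diagonal, then so does
$L$, and the projection onto $V$ is a homomorphism $\Gamma(L)\to\Gamma(B)$.
\item For $1\le k\le t$, let $L^{(k)}$ be an $\eps_k$-lift of $B^{(k)}$, where
all $B^{(k)}$ are indexed by $V$. Then the matrix with blocks
$L^{(1)}_{uv}\otimes\cdots\otimes L^{(t)}_{uv}$ is an $\eps$-lift of
$B^{(1)}\circ\cdots\circ B^{(t)}$, where $\eps=\prod_k(1+\eps_k)-1$.
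\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be block diagonal with blocks $Z_u$, and put
$M=Z(B\otimes I_d)Z^*$. Since $Z^*Z=I$, the nonzero eigenvalues of $M$ are
those of $B$, each repeated $d$ times. Squaring and summing \eqref{eq:lift}
gives $\|L-M\|\le\eps\|M\|$, so $L\ne0$ and Lemma~\ref{lem:basic}(ii) applies.
The last assertion holds because $b_{uv}=0$ forces $L_{uv}=0$.

(ii) Take $Z_u=\bigotimes_kZ_u^{(k)}$. Write each $L^{(k)}_{uv}$ as its main
term in \eqref{eq:lift} plus an error, expand the product, and use
$\|X\otimes Y\|=\|X\|\,\|Y\|$.
\end{proof}

We refer to the matrix in (ii) as the \emph{block product} of the $L^{(k)}$.
The following two theorems are the core of the paper. The first removes short
odd cycles and the second removes signs and weights. They are proved in
Sections~\ref{sec:cycles} and~\ref{sec:weights}.

\begin{theorem}\label{thm:cycles}
Let $\ell\ge3$ be odd. Let $B\ne0$ be a real symmetric matrix with zero
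diagonal such that $\Gamma(B)$ has no odd cycle shorter than $\ell$. Then, for
every $\eps>0$, the matrix $B$ has an $\eps$-lift $L$ with
$\Gamma(L)\in\Og_\ell$.
\end{theorem}

\begin{theorem}\label{thm:weights}
Let $B\ne0$ be a real symmetric matrix whose diagonal entries are all
nonnegative or all nonpositive. There is a constant $C=C(B)$ with the following
property. For every $0<\eps\le1/2$, there are a graph $F$ of order at most
$\eps^{-C}$ and a number $c>0$ such that $A(F)$ is an $\eps$-lift of $cB$.
\end{theorem}

Together they yield the transfer principle.

\begin{theorem}\label{thm:transfer}
Let $B\ne0$ be a real symmetric matrix with zero diagonal. For all $g\ge3$ and
$\eps>0$, there is a graph $G\in\Og_g$ with at least one edge such that
$G\to\Gamma(B)$ and $|\beta^\pm(G)-\beta^\pm(B)|<\eps$ for both signs.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cycles} successively for all odd $\ell$ with
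$3\le\ell\le g$, and then apply Theorem~\ref{thm:weights} to the resulting
matrix. By Lemma~\ref{lem:lift}(i), each step changes $\beta^\pm$ by as little
as we wish, and each new graph has a homomorphism to the preceding one.
\end{proof}

Taking $B=\pm A(K_r)$ with $r$ large, we already see that $s^+(G)/2e(G)$ and
$s^-(G)/2e(G)$ both have supremum $1$ on $\Og_g$. A tensor power turns this
into a quantitative statement.

\begin{theorem}\label{thm:main}
For every integer $g\ge3$ there is $c_g>0$ such that, for all sufficiently
large $m$, there are graphs $G^+,G^-\in\Og_g$ with exactly $m$ edges and
\[
s^+(G^+)\ge2m-me^{-c_g\sqrt{\log m}},\qquad
s^-(G^-)\ge2m-me^{-c_g\sqrt{\log m}}.
\]
\end{theorem}

\begin{proof}
Fix $\sigma\in\{1,-1\}$. It suffices to find a graph $G'\in\Og_g$ with $m$
edges and $s^-(\sigma A(G'))\le me^{-c_g\sqrt{\log m}}$.

Since $\beta^+(K_{8g})^2=1-1/(8g)$, Theorem~\ref{thm:transfer} provides a graph
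$T\in\Og_g$ with $\beta^+(T)^2\ge1-1/(4g)$. Let $X=A(T)^+=(x_{uv})$.
By Lemma~\ref{lem:gram}(i),
\begin{equation}\label{eq:offmass}
\sum_{(u,v):\,uv\notin E(T)}x_{uv}^2\le\frac{\|X\|^2}{4g},
\end{equation}
where the pairs with $u=v$ are included. The matrix $X$ depends only on $g$.

Let $N\ge3$ be odd and put $\eps=e^{-N}<1/6$. By Theorem~\ref{thm:weights},
there is a graph $F$ of order at most $e^{CN}$, with $C=C(g)$, such that
$A=A(F)$ is an $\eps$-lift of $c\sigma X$ for some $c>0$. Call an edge of $F$
\emph{good} if it projects to an edge of $T$, and \emph{bad} otherwise.
By \eqref{eq:lift}, the number of ones in the block $A_{uv}$ lies between
$(1-\eps)^2c^2x_{uv}^2d$ and $(1+\eps)^2c^2x_{uv}^2d$. Hence, by
\eqref{eq:offmass}, the proportion of bad edges is at most
\[
\frac{(1+\eps)^2}{(1-\eps)^2}\cdot\frac1{4g}\le\frac1{2g}.
\]

Each edge of the graph with adjacency matrix $A^{\otimes N}$ is an edge of $F$
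in each of its $N$ coordinates. Let $G$ be the spanning subgraph formed by the
edges that are bad in fewer than $N/g$ coordinates. The edges of a cycle of
length at most $g$ in $G$ have fewer than $N$ bad coordinates in total, so in
some coordinate all of them are good. That coordinate gives a closed walk of
the same length in $T$. Therefore $G\in\Og_g$.

The coordinates of a uniformly random ordered edge of $A^{\otimes N}$ are
independent uniformly random ordered edges of $F$. Hoeffding's inequality thus
gives
\begin{equation}\label{eq:hoeffding}
\|A(G)-A^{\otimes N}\|^2\le e^{-N/(2g^2)}\|A^{\otimes N}\|^2.
\end{equation}
As $X\succeq0$, Lemma~\ref{lem:lift}(i) gives $\beta^-(\sigma A)\le2\eps$.
As $N$ is odd, $\sigma A^{\otimes N}=(\sigma A)^{\otimes N}$, and so
$\beta^-(\sigma A^{\otimes N})\le2\eps\sqrt N$ by Lemma~\ref{lem:basic}(iii).
By \eqref{eq:hoeffding} and Lemma~\ref{lem:basic}(ii),
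\[
\beta^-(\sigma A(G))\le2\sqrt N\,e^{-N}+2e^{-N/(4g^2)}\le4e^{-N/(4g^2)}.
\]
Consequently,
\[
s^-(\sigma A(G))\le32e^{-N/(2g^2)}e(G)
\qquad\text{and}\qquad 1\le e(G)\le e^{2CN^2}.
\]

Given a large $m$, let $N$ be the largest odd integer with
$e^{2CN^2}\le\sqrt m$. Let $G'$ consist of $\lfloor m/e(G)\rfloor$ disjoint
copies of $G$ and as many isolated edges as are needed to reach $m$ edges.
Fewer than $\sqrt m$ isolated edges are used. Then $G'\in\Og_g$ and
\[
s^-(\sigma A(G'))\le32e^{-N/(2g^2)}m+\sqrt m.
\]
Since $N\ge\sqrt{(\log m)/(4C)}-2$, the theorem follows.
\end{proof}

This settles Problem~\ref{prob} asymptotically whenever $H$ contains an odd
cycle.

\begin{corollary}\label{cor:H}
Let $H$ be a non-bipartite graph. There is $c_H>0$ such that, for all
sufficiently large $m$,
\[
2m-me^{-c_H\sqrt{\log m}}
\le\max\{s^+(G):\ G\text{ is $H$-free},\ e(G)=m\}\le2m-\sqrt m.
\]
The same bounds hold for $s^-$. In particular, both maxima are $(2-o(1))m$ for
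$H=K_{r+1}$ and every $r\ge2$.
\end{corollary}

\begin{proof}
If $H$ has an odd cycle of length $g$, then every graph in $\Og_g$ is $H$-free,
so Theorem~\ref{thm:main} gives the lower bound. The upper bound follows from
Theorem~\ref{thm:CSZ}, because $\binom{\chi(G)}2\le m$ implies
$\chi_{\rm vec}(G)\le\chi(G)\le2\sqrt m$.
\end{proof}

The assumption on $H$ cannot simply be dropped. For example, a $K_{1,t}$-free
graph is $t$-colorable and hence satisfies $s^+\le2(1-1/t)m$.

We next identify what takes the place of complete positivity when all positive
eigenvalues are counted. Following Laurent and Piovesan~\cite{LP}, a matrix
$Y=(y_{uv})$ is \emph{completely positive semidefinite} if
$y_{uv}=\tr(P_uP_v)$ for some real positive semidefinite matrices $P_u$ of a
common order. For a graph $T$ with at least one edge, define
\[
\kappa(T)=\sup\left\{\frac{\langle A(T),Y\rangle}{\langle J,Y\rangle}:\
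Y\ne0\text{ is completely positive semidefinite}\right\}.
\]
If the $P_u$ are required to be diagonal, then $Y$ ranges over the completely
positive matrices, and the supremum is $1-1/\omega(T)$ by the Motzkin--Straus
theorem~\cite{MS}. In general, $Y$ is positive semidefinite and entrywise
nonnegative, and every such matrix satisfies
$\langle A(T),Y\rangle\le(1-1/\chi_{\rm vec}(T))\langle J,Y\rangle$
by~\cite[Section 2]{CSZ}. Hence
\begin{equation}\label{eq:kappa}
1-\frac1{\omega(T)}\le\kappa(T)\le1-\frac1{\chi_{\rm vec}(T)}.
\end{equation}

\begin{theorem}\label{thm:hom}
Let $T$ be a graph with at least one edge. Every graph $G$ with $G\to T$
satisfies
\[
\max\{s^+(G),s^-(G)\}\le2\kappa(T)e(G).
\]
For each of $s^+$ and $s^-$, the constant $\kappa(T)$ is best possible, even if
$G$ is required to lie in $\Og_g$ for an arbitrary fixed $g$.
\end{theorem}

\begin{proof}
Let $f$ be a homomorphism from $G$ to $T$, where $e(G)\ge1$. Write
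$X=A(G)^\pm$ as the Gram matrix of real vectors $\mathbf z_i$, and put
$P_u=\sum_{f(i)=u}\mathbf z_i\mathbf z_i^{T}$. Then $y_{uv}=\tr(P_uP_v)$ is the
sum of $x_{ij}^2$ over all $(i,j)$ with $f(i)=u$ and $f(j)=v$. Thus
$\langle J,Y\rangle=\|X\|^2$, and Lemma~\ref{lem:gram}(i) gives
\[
\langle A(T),Y\rangle\ge\|A(G)\circ X\|^2\ge\beta^\pm(G)^2\langle J,Y\rangle.
\]
This proves the inequality.

Conversely, let $y_{uv}=\tr(P_uP_v)$ with $\langle A(T),Y\rangle>0$. Write
$P_u=\sum_k\mathbf z_{u,k}\mathbf z_{u,k}^{T}$, and let $X$ be the Gram matrix
of all the vectors $\mathbf z_{u,k}$. Let $T'$ be the graph in which $(u,k)$
and $(v,l)$ are adjacent when $uv\in E(T)$, and put $B=A(T')\circ X$. Then
$\Gamma(B)\to T$, $\|B\|^2=\langle A(T),Y\rangle$ and
$\|X\|^2=\langle J,Y\rangle$. By Lemma~\ref{lem:gram}(ii),
\[
\beta^+(B)^2=\beta^-(-B)^2\ge\frac{\langle A(T),Y\rangle}{\langle J,Y\rangle}.
\]
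It remains to apply Theorem~\ref{thm:transfer} to $B$ and to $-B$.
\end{proof}

By \eqref{eq:kappa}, the case $T=G$ of Theorem~\ref{thm:hom} implies
Theorem~\ref{thm:CSZ}. The case $T=K_r$ shows that the Ando--Lin bound
$s^\pm(G)\le2(1-1/r)e(G)$ for $r$-colorable graphs remains asymptotically sharp
on $\Og_g$, for both signs and every $g$.

\section{Proof of Theorem \ref{thm:cycles}}\label{sec:cycles}

We attach an orthonormal pair of vectors in the plane to each vertex. The
squared inner products of these vectors behave like probabilities, but they
need not obey the triangle inequality around a cycle. This is the phenomenon
behind the chained Bell inequalities~\cite{BC}. Concentration in a high tensor
power then allows us to destroy the cycle by deleting very little mass.

Let $V$ be the index set of $B$.

\begin{claim}\label{cl:onecycle}
Let $v_0,\ldots,v_{\ell-1}$ be distinct elements of $V$ and let $\delta>0$.
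The matrix $J$ indexed by $V$ has a $\delta$-lift $K$, indexed by
$V\times\Omega$ for some $\Omega$, such that no $a_0,\ldots,a_{\ell-1}\in\Omega$
satisfy
\[
K_{v_iv_{i+1}}(a_i,a_{i+1})\ne0\qquad\text{for all }i\pmod\ell.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:onecycle}]
Put $\varphi=\pi/(4(\ell-1))$. Let $\theta_{v_i}=i\varphi$ for
$0\le i\le\ell-1$, and let $\theta_u=0$ for all other $u\in V$. Define
\[
R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\qquad \Omega=\{0,1\}^N,\qquad Z_u=R(\theta_u)^{\otimes N}.
\]
Each $Z_u$ is an orthogonal matrix of order $d=2^N$, and
$Z_uZ_v^*=R(\theta_u-\theta_v)^{\otimes N}$. Let $\rho$ be the Hamming distance
on $\Omega$ and let $p_{uv}=\sin^2(\theta_u-\theta_v)$. The square of the
$(a,b)$-entry of $Z_uZ_v^*$ is
\[
p_{uv}^{\,\rho(a,b)}(1-p_{uv})^{N-\rho(a,b)}.
\]
Obtain $K_{uv}$ from $Z_uZ_v^*$ by keeping the entries with
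\begin{equation}\label{eq:typical}
|\rho(a,b)-p_{uv}N|\le\frac N{6\ell}
\end{equation}
and replacing the others by zero. Then $K_{vu}=K_{uv}^{T}$. In each row, the
squares of the deleted entries sum to the probability that a binomial variable
with parameters $N$ and $p_{uv}$ is more than $N/(6\ell)$ away from its mean.
By Chebyshev's inequality, this is at most $9\ell^2/N$. Thus $K$ is a
$\delta$-lift of $J$ once $N\ge9\ell^2/\delta^2$.

Suppose that $a_0,\ldots,a_{\ell-1}$ as in the statement exist. We have
$p_{v_0v_{\ell-1}}=1/2$, whereas
\[
\sum_{i=0}^{\ell-2}p_{v_iv_{i+1}}=(\ell-1)\sin^2\varphi
\le\frac{\pi^2}{16(\ell-1)}<\frac13.
\]
The triangle inequality and \eqref{eq:typical} now give
\[
\frac N2-\frac N{6\ell}\le\rho(a_0,a_{\ell-1})
\le\sum_{i=0}^{\ell-2}\rho(a_i,a_{i+1})
<\frac N3+\frac{(\ell-1)N}{6\ell}=\frac N2-\frac N{6\ell},
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
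Let $D_1,\ldots,D_t$ be the cycles of length $\ell$ in $\Gamma(B)$, and choose
$\delta>0$ with $(1+\delta)^t-1\le\eps$. For each $k$, let $K^{(k)}$ be the
$\delta$-lift of $J$ that Claim~\ref{cl:onecycle} gives for the vertices of
$D_k$ in cyclic order. Let $L$ be the block product of
$B,K^{(1)},\ldots,K^{(t)}$. By Lemma~\ref{lem:lift}(ii), $L$ is an $\eps$-lift
of $B$.

Suppose that $\Gamma(L)$ has an odd cycle of length at most $\ell$. Its
projection is an odd closed walk in $\Gamma(B)$. Since $\Gamma(B)$ has no odd
cycle shorter than $\ell$, this walk has length $\ell$ and repeats no vertex,
so it is some $D_k$. A nonzero entry of $L$ is a product of nonzero entries of
the factors. Hence the coordinates of our cycle in the factor $K^{(k)}$ form a
sequence excluded by Claim~\ref{cl:onecycle}. This contradiction shows that
$\Gamma(L)\in\Og_\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}}\label{sec:weights}

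We use Cayley matrices of paraboloids over a finite field. By the evaluation
of Gauss sums, such a zero-one matrix is close to a multiple of a unitary
matrix. The rank of the quadratic form controls the size of the multiple, and
its discriminant controls the sign. Similar families of quadratic forms
underlie the linked symmetric designs of Cameron and Seidel~\cite{CS}.

Let $q$ be an odd prime. Let $\psi(x)=e^{2\pi ix/q}$, and let $\eta$ be the
quadratic character of $\F_q$. For a symmetric $4\times4$ matrix $M$ over
$\F_q$ of even rank $r$, put
\[
w(M)=q^{r-4}\sum_{y\in\F_q^4}\psi(y^TMy).
\]
Recall that $\sum_{x}\psi(ax^2)=\eta(a)\gamma$ for $a\ne0$, where
$\gamma^2=\eta(-1)q$. Hence, if $M$ is congruent to a diagonal matrix with
nonzero entries $m_1,\ldots,m_r$, then
\begin{equation}\label{eq:w}
w(M)=\eta\bigl((-1)^{r/2}m_1\cdots m_r\bigr)\,q^{r/2}.
\end{equation}
In particular, $w(M)$ is real, and $w(tM)=w(M)$ for all $t\ne0$ because $r$ is
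even.

\begin{lemma}\label{lem:paraboloid}
Let $(M_\alpha)_{\alpha\in\mathcal I}$ be a finite family of symmetric
$4\times4$ matrices over $\F_q$ whose pairwise differences have even rank. Then
the matrix $\bigl(w(M_\alpha-M_{\alpha'})\bigr)_{\alpha,\alpha'\in\mathcal I}$
has a $2q^{-1/2}$-lift with entries in $\{0,1\}$ and $|\Omega|=q^5$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:paraboloid}]
Let $\Omega=\F_q^4\times\F_q$. For a symmetric matrix $M$ of even rank $r$, put
\[
S(M)=\{(2My,\,y^TMy):y\in\F_q^4\}\subseteq\Omega.
\]
Two vectors $y$ give the same point exactly when they differ by an element of
$\ker M$, so each point of $S(M)$ arises $q^{4-r}$ times. Let $Q(M)$ be the
zero-one matrix whose $(a,b)$-entry is $1$ when $b-a\in S(M)$. Since
$S(-M)=-S(M)$, we have $Q(-M)=Q(M)^T$.

The characters $(z,x)\mapsto\psi(\xi^Tz+tx)$ of $\Omega$, where
$\xi\in\F_q^4$ and $t\in\F_q$, form an orthogonal basis of eigenvectors of
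$Q(M)$. The eigenvalue at $(\xi,t)$ is
\[
q^{r-4}\sum_{y\in\F_q^4}\psi(2\xi^TMy+t\,y^TMy).
\]
For $t\ne0$, completing the square shows that it equals
$w(M)\psi(-\xi^TM\xi/t)$. For $t=0$, it equals $q^r$ at the $q^{4-r}$ vectors
$\xi\in\ker M$ and vanishes elsewhere.

For any symmetric $M$, let $U(M)$ be the unitary matrix with the same
eigenvectors whose eigenvalue at $(\xi,t)$ is $\psi(-\xi^TM\xi/t)$ for $t\ne0$
and $1$ for $t=0$. Then $U(M)U(M')^*=U(M-M')$. When $M$ has even rank $r$, the
matrices $Q(M)$ and $w(M)U(M)$ differ only on the span of the characters with
$t=0$, and the restriction of each to this span has norm $q^{r/2+2}$. Therefore
\[
\|Q(M)-w(M)U(M)\|\le2q^{r/2+2}=2q^{-1/2}\,|w(M)|\sqrt{q^5}.
\]
The matrix with blocks $Q(M_\alpha-M_{\alpha'})$ is the required lift, with
$Z_\alpha=U(M_\alpha)$ and $d=q^5$.
\end{proof}

The next lemma lets us adjust one entry of $B$ at a time. Here and below, a
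\emph{pair} $\{u,v\}$ may have $u=v$, and $[h]=\{1,\ldots,h\}$.

\begin{lemma}\label{lem:rank}
Let $e$ be a pair in a finite set $V$, let $h\ge2$, and let $q>2h|V|$ be a
prime. There are symmetric $4\times4$ matrices $M_{x,i}$ over $\F_q$, for
$(x,i)\in V\times[h]$, whose pairwise differences have even rank and which
satisfy
\[
w(M_{x,i}-M_{y,j})=
\begin{cases}q,&\{x,y\}=e,\\ q^2,&\{x,y\}\ne e,\end{cases}
\qquad\text{whenever }i\ne j.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
If $E$ is a $2\times2$ matrix of rank $k$, then
$\widehat E=\left(\begin{smallmatrix}0&E\\E^T&0\end{smallmatrix}\right)$ has
rank $2k$ and
\[
w(\widehat E)=q^{2k-4}\sum_{y_1,y_2\in\F_q^2}\psi(2y_1^TEy_2)=q^k.
\]
It therefore suffices to find $2\times2$ matrices $E_{x,i}$ such that, for
$i\ne j$, the difference $E_{x,i}-E_{y,j}$ has rank $1$ if $\{x,y\}=e$ and rank
$2$ otherwise. We can then take $M_{x,i}=\widehat{E_{x,i}}$.

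Let $e=\{u,v\}$, and regard $[h]$ as a subset of $\F_q\setminus\{0\}$.
If $u=v$, take $E_{u,i}=\diag(i,0)$. If $u\ne v$, take
\[
E_{u,i}=\begin{pmatrix}i&0\\0&i^{-1}\end{pmatrix},\qquad
E_{v,i}=\begin{pmatrix}0&i\\i^{-1}&0\end{pmatrix}.
\]
In the second case, $E_{u,i}-E_{v,j}$ is nonzero and has determinant $0$, while
$E_{u,i}-E_{u,j}$ and $E_{v,i}-E_{v,j}$ have determinant
$\pm(i-j)(i^{-1}-j^{-1})\ne0$ for $i\ne j$.

Choose the matrices $E_{x,i}$ with $x\notin e$ one at a time, each of the form
$\lambda I$, where $\lambda$ is not an eigenvalue of any matrix chosen earlier.
At most $2h|V|<q$ values of $\lambda$ are excluded at any step, so this is
always possible.
\end{proof}

We also need two classical facts. By a theorem of Bollob\'as and
Thomason~\cite{BT}, any given graph is an induced subgraph of the Paley graph
on $\F_p$ for every sufficiently large prime $p\equiv1\pmod4$. By a theorem of
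Ingham~\cite{Ing}, the interval $[Y,Y+Y^{2/3}]$ contains a prime for every
sufficiently large $Y$.

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $V$ be the index set of $B$. Let $\mathcal E$ be the set of pairs
$e=\{x,y\}$ for which $b_e:=b_{xy}$ is nonzero. Choose $\sigma\in\{1,-1\}$ so
that $\sigma B$ has nonnegative diagonal. Put $\delta=\eps/K_0$, where $K_0$ is
a sufficiently large constant depending only on $B$. All implied constants
below also depend only on $B$. Let
\[
h=\lceil\delta^{-2}\rceil,\qquad\mathcal I=V\times[h].
\]
We construct several zero-one lifts of matrices indexed by $\mathcal I$, and
then take their block product.

\medskip\noindent
\textbf{Step 1.} \textit{The signs.}

By the prime number theorem for arithmetic progressions, there is a prime
$p\equiv1\pmod4$ with $h<p\le2h$. By~\cite{BT}, there are injective maps
$x\mapsto a_x$ and $x\mapsto a'_x$ from $V$ to $\F_p$ such that, for $x\ne y$,
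\[
\eta(a'_x-a'_y)=1,\qquad
\eta(a_x-a_y)=\sigma\operatorname{sgn}(b_{xy})\quad\text{if }b_{xy}\ne0.
\]
Choose $\nu\in\F_p$ with $\eta(\nu)=\sigma$, and put
$M_{x,i}=\diag(a_x,a'_x,i,\nu i)$. All differences of these matrices have even
rank. If $i\ne j$ and $e=\{x,y\}\in\mathcal E$, then \eqref{eq:w} gives
\[
w(M_{x,i}-M_{y,j})=\tau_e:=
\begin{cases}
\sigma p,&x=y,\\
\operatorname{sgn}(b_e)\,p^2,&x\ne y.
\end{cases}
\]
In both cases $\tau_e$ has the same sign as $b_e$. Let $L^{(0)}$ be the
zero-one lift that Lemma~\ref{lem:paraboloid} gives for this family. It is a
$2\delta$-lift, since $p>\delta^{-2}$.

\medskip\noindent
\textbf{Step 2.} \textit{The magnitudes.}

Let $\Lambda=\delta^{-1}\max_e|b_e|$. For $e\in\mathcal E$, put
$Y_e=\Lambda\tau_e/b_e$. Then
\[
Y_e\ge p/\delta>\delta^{-3},\qquad Y_e=O(\delta^{-5}).
\]
By~\cite{Ing}, there is a prime $q_e$ with $Y_e\le q_e\le(1+\delta)Y_e$.
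We have $q_e>h/\delta>2h|V|$, so Lemma~\ref{lem:rank} applies to $e$ and
$q_e$. Let $L^{(e)}$ be the zero-one lift that Lemma~\ref{lem:paraboloid} gives
for the resulting family. It too is a $2\delta$-lift.

\medskip\noindent
\textbf{Step 3.} \textit{The graph.}

Let $D$ be the zero-one matrix indexed by $\mathcal I$ whose
$((x,i),(y,j))$-entry is $1$ exactly when $i\ne j$ and
$\{x,y\}\in\mathcal E$. Let $A$ be the block product of $D$, $L^{(0)}$ and the
matrices $L^{(e)}$ for $e\in\mathcal E$. It is a symmetric zero-one matrix with
zero diagonal, so $A=A(F)$ for a graph $F$. The order of $F$ is
\[
|V|\,h\,p^5\prod_{e\in\mathcal E}q_e^5\le\delta^{-O(1)}\le\eps^{-C}
\]
for a suitable $C=C(B)$, where we used $\eps\le1/2$.

By Lemma~\ref{lem:lift}(ii), $A$ is an $O(\delta)$-lift of a matrix $W$ indexed
by $\mathcal I$. Let $d$ and $Z_{x,i}$ be the corresponding data in
\eqref{eq:lift}. The matrix $W$ vanishes where $D$ does. For $i\ne j$ and
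$e=\{x,y\}\in\mathcal E$, its entry is
\[
\tau_e\,q_e\prod_{f\in\mathcal E\setminus\{e\}}q_f^2
=c_0b_e\frac{Y_e}{q_e}=c_0b_e\bigl(1+O(\delta)\bigr),
\qquad\text{where }c_0=\frac1\Lambda\prod_{f\in\mathcal E}q_f^2.
\]
It follows that, for all $x,y\in V$,
\begin{equation}\label{eq:blocks}
\bigl\|A_{(x,i),(y,j)}-c_0b_{xy}Z_{x,i}Z_{y,j}^*\bigr\|\le
\begin{cases}
O(\delta)\,c_0|b_{xy}|\sqrt d,&i\ne j,\\
c_0|b_{xy}|\sqrt d,&i=j.
\end{cases}
\end{equation}

Finally, regard $A$ as a block matrix with blocks $A_{xy}$ indexed by $V$.
Let $Z_x$ be the matrix obtained by stacking $Z_{x,1},\ldots,Z_{x,h}$ and
dividing by $\sqrt h$. Then $Z_x^*Z_x=I_d$, and $hZ_xZ_y^*$ has blocks
$Z_{x,i}Z_{y,j}^*$. Put $c=hc_0$. Squaring \eqref{eq:blocks} and summing over
$i$ and $j$, we obtain
\[
\|A_{xy}-cb_{xy}Z_xZ_y^*\|^2
\le c_0^2b_{xy}^2d\,\bigl(O(\delta^2)h^2+h\bigr)
=O(\delta^2)\,c^2b_{xy}^2d.
\]
For $K_0$ large enough, the right-hand side is at most $\eps^2c^2b_{xy}^2d$.
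Thus $A(F)$ is an $\eps$-lift of $cB$, as required.
\end{proof}

\end{document}
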